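\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof:} }{\hfill$\square$\medskip}

\begin{document}
\title{Rotations, convex ternary forms, and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether a convex form in three variables must be a sum of squares. For sextics this was known only conditionally on a conjecture of Blekherman, and for octics it was open. The main theorem states that every convex ternary form of degree at most eight is a sum of squares. After a linear change of variables, we reconstruct the form from the restrictions of its Hessian to planes, each of which is a sum of squares matrix. Symmetry reduction with respect to the rotation group turns the search for such a reconstruction into a linear program with at most four constraints, which we solve explicitly. We also examine Blekherman's conjecture itself. Functionals supported on real complete intersections suffice to cut out the sum of squares cones of ternary sextics and quaternary quartics, but an icosahedral example shows that not every extreme functional is of this kind.

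\medskip\noindent
{\bf AMS Subject Classification:} 14P99, 52A41, 13A50, 90C22

\noindent
{\bf Keywords:} convex forms, sums of squares, symmetry reduction, spherical harmonics
\end{abstract}

\section{Introduction and preliminaries}
\label{sec:intro}

Convexity and sum of squares (SOS) decompositions are the two standard reasons for a form to be nonnegative. A convex form $p$ of degree $2d\ge 2$ satisfies
\[
p(x)=\tfrac12\bigl(p(x)+p(-x)\bigr)\ \ge\ p(0)=0,
\]
and in 2007 Parrilo asked whether such a form can always be written as $\sum_i q_i^2$. Blekherman \cite{BleConvex} showed that it cannot when the number $n$ of variables is large. Saunderson \cite{Saunderson} later gave an explicit quartic counterexample with $n=272$. The problem that remains is the convex analogue of Hilbert's classification: for which pairs $(n,2d)$ is every convex form SOS?

By Hilbert's theorem \cite{Hilbert}, the answer is positive if $n\le 2$, if $2d=2$, or if $(n,2d)=(3,4)$. The minimal remaining cases are $(4,4)$ and $(3,6)$. El Khadir \cite{ElKhadir} settled the first. He obtained the second conditionally on a conjecture of Blekherman \cite{BleJAMS} about Cayley--Bacharach relations. His method rests on the description of the dual SOS cone in these two minimal cases, and does not cover octics. The usual sufficient condition, that the Hessian be an SOS matrix \cite{HeltonNie}, does not decide the question either. Convex ternary forms that violate it exist in every even degree from six on \cite{AhmadiParrilo}.

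In this paper we prove, unconditionally, that \emph{convex ternary sextics and convex ternary octics are sums of squares}. The proof has three ingredients.

\begin{description}
\item[Normalization.] A linear change of variables removes the harmonic component of degree two. This is an isotropic position of the kind familiar in convex geometry \cite{GM}.
\item[Restriction to planes.] The Hessian of a convex form need not be an SOS matrix, but its restriction to any plane is one \cite{CLR}. This supplies many linear maps that send convex forms to sums of squares.
\item[Symmetry reduction.] We look for a nonnegative combination of these maps that returns the form itself. This problem is convex and invariant under rotations. Following Gatermann and Parrilo \cite{GP}, we restrict it to the fixed-point subspace and diagonalize it by Schur's lemma.
\end{description}

In related work, Reznick \cite{Reznick} and Fang and Fawzi \cite{FangFawzi} built SOS certificates from rotation-invariant integral operators applied to the values of a positive form. Saunderson \cite{Saunderson} used the reduction of \cite{GP} to analyze one highly symmetric convex form. Our forms have no symmetry. The invariant object is the certificate, and a single certificate serves all convex forms of a given degree.

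The paper is organized as follows. Section~\ref{sec:convex} collects the facts about convex forms and SOS matrices that we need. Section~\ref{sec:invariant} introduces invariant certificates and reduces their existence to a small linear program, whose coefficients are computed in Section~\ref{sec:mult}. In Section~\ref{sec:main} we solve this program and obtain the main result (Theorem~\ref{thm:main}), and Section~\ref{sec:alg} summarizes the construction as an algorithm. Section~\ref{sec:CB}, which is independent of the others, concerns Blekherman's conjecture.

Throughout, $\mathcal F_{2d}$ is the space of real ternary forms of degree $2d$, and $\sigma$ is the uniform probability measure on the unit sphere $S^2$. We use freely that the SOS forms of a given degree form a closed convex cone.

\section{Convex forms and sum of squares matrices}
\label{sec:convex}

We first dispose of the degenerate case.

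\begin{lemma}\label{lem:degenerate}
A convex form $p\in\mathcal F_{2d}$ with a nontrivial real zero is SOS.
\end{lemma}
\begin{proof}
Let $p(w)=0$ with $w\neq0$. For all $x$ and $t$,
\[
0\le p(x+tw)\le \tfrac12p(2x)+\tfrac12p(2tw)=\tfrac12p(2x).
\]
A bounded polynomial in $t$ is constant. So $p$ is a nonnegative form in two linear forms, and nonnegative binary forms are SOS.
\end{proof}

Under the action of $SO(3)$ we have the decomposition
\begin{equation}\label{eq:isotypic}
\mathcal F_{2d}=V_0\oplus V_2\oplus\cdots\oplus V_{2d},
\end{equation}
where $V_k$ consists of the harmonic forms of degree $k$ multiplied by $|x|^{2d-k}$. The $V_k$ are absolutely irreducible, pairwise inequivalent, and orthogonal in $L^2(\sigma)$. We write $p=p_0+p_2+\cdots+p_{2d}$ accordingly. Thus $p_0=\bar p\,|x|^{2d}$, where $\bar p=\int p\,d\sigma$.

\begin{definition}
A form $p\in\mathcal F_{2d}$ is \emph{isotropic} if $p_2=0$.
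\end{definition}

\begin{lemma}\label{lem:position}
If $p\in\mathcal F_{2d}$ is positive definite, then $p\circ g$ is isotropic for some $g\in SL_3(\R)$.
\end{lemma}
\begin{proof}
Let $X$ be a standard Gaussian vector in $\R^3$. Since $p(x)\ge c|x|^{2d}$ for some $c>0$, the function $g\mapsto \mathbb E\,p(gX)$ tends to infinity with $\|g\|$. It therefore attains a minimum on $SL_3(\R)$. After replacing $p$ by $p\circ g$, we may assume that the minimum is at the identity. For a symmetric traceless matrix $A$, differentiate along $\exp(tA)$ and integrate by parts:
\[
0=\mathbb E\bigl[\nabla p(X)\cdot AX\bigr]=\mathbb E\bigl[p(X)\,X^TAX\bigr].
\]
By homogeneity, the right-hand side is a positive multiple of $\int p(x)\,x^TAx\,d\sigma$. The forms $x^TAx$ are exactly the harmonic quadratics, so $p_2=0$.
\end{proof}

\noindent{\bf Sum of squares matrices:} We use the following classical theorem \cite{CLR}. Let $M(z)$ be a symmetric matrix whose entries are real forms of degree $2e$ in \emph{two} variables. If $M(z)$ is positive semidefinite for all $z\in\R^2$, then $M=G^TG$ for a matrix $G$ of real forms of degree $e$.

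\begin{lemma}\label{lem:planar}
Let $A,B$ be real $3\times3$ matrices with $\mathrm{rank}\,A\le2$. If $p\in\mathcal F_{2d}$ is convex, then the form
\[
(E_{A,B}\,p)(y):=(By)^T\,\nabla^2p(Ay)\,(By)
\]
is SOS.
\end{lemma}
\begin{proof}
The matrix $\nabla^2p(Ay)$ is positive semidefinite, and it depends on $y$ only through two linear forms. It therefore equals $G(y)^TG(y)$, and $E_{A,B}\,p=|G(y)By|^2$.
\end{proof}

\section{Invariant certificates and diagonalization}
\label{sec:invariant}

Let $\mathcal K$ be the closed convex cone of linear operators on $\mathcal F_{2d}$ generated by the $E_{A,B}$ with $\mathrm{rank}\,A\le 2$. By Lemma~\ref{lem:planar}, every operator in $\mathcal K$ maps convex forms to SOS forms.

\begin{definition}
A \emph{certificate} in degree $2d$, with \emph{margin} $\varepsilon\ge0$, is an operator $T\in\mathcal K$ such that
\begin{equation}\label{eq:cert}
p=Tp+\varepsilon\,p_0\qquad\mbox{for all isotropic }p\in\mathcal F_{2d}.
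\end{equation}
\end{definition}

For octics, (\ref{eq:cert}) is a system of $45\cdot40=1800$ linear equations. However, conjugation by a rotation preserves $\mathcal K$, since it replaces $(A,B)$ by a simultaneously conjugate pair. It also preserves condition (\ref{eq:cert}). The certificates with a given margin therefore form an invariant convex set. As in \cite{GP}, the group average of a certificate is again a certificate, and nothing is lost by requiring $T$ to commute with $SO(3)$.

We use the averages of those $E_{A,B}$ for which $A$ and $B$ commute with the rotations about an axis. For a parameter vector $\xi=(a,b;\alpha,\beta,\gamma)\in\R^5$ and a unit vector $u$, put
\begin{equation}\label{eq:xv}
\begin{array}{rcl}
x(u,y)&=&a\,\bigl(y-(u\cdot y)u\bigr)+b\,(u\times y),\\[2pt]
v(u,y)&=&\alpha\,\bigl(y-(u\cdot y)u\bigr)+\beta\,(u\times y)+\gamma\,(u\cdot y)\,u,
\end{array}
\end{equation}
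and define
\begin{equation}\label{eq:T}
(T_\xi\,p)(y)=\int_{S^2} v(u,y)^T\,\nabla^2p\bigl(x(u,y)\bigr)\,v(u,y)\,d\sigma(u).
\end{equation}
Both vectors in (\ref{eq:xv}) are linear in $y$, and $x(u,y)$ lies in the plane $u^\perp$. Hence $T_\xi\in\mathcal K$.

For $g\in SO(3)$ we have $x(gu,gy)=g\,x(u,y)$ and $v(gu,gy)=g\,v(u,y)$. It follows that $T_\xi(p\circ g)=(T_\xi p)\circ g$. By Schur's lemma and (\ref{eq:isotypic}), $T_\xi$ acts on each $V_k$ as multiplication by a real number $\lambda_k(\xi)$, which we call its \emph{multiplier}.

\begin{theorem}\label{thm:LP}
Suppose that there are parameter vectors $\xi_i$, weights $w_i\ge0$, and $\varepsilon\ge0$ with
\begin{equation}\label{eq:LP}
\sum_i w_i\lambda_0(\xi_i)=1-\varepsilon,\qquad
\sum_i w_i\lambda_k(\xi_i)=1\quad(k=4,6,\ldots,2d).
\end{equation}
Then $T=\sum_i w_iT_{\xi_i}$ is a certificate with margin $\varepsilon$, and every convex form in $\mathcal F_{2d}$ is SOS.
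\end{theorem}
\begin{proof}
If $p_2=0$, then $Tp=(1-\varepsilon)p_0+p_4+\cdots+p_{2d}$, which is (\ref{eq:cert}).

Now let $p$ be convex. By Lemma~\ref{lem:degenerate} we may assume that $p$ is positive definite. Invertible linear substitutions preserve both convexity and the SOS property, so by Lemma~\ref{lem:position} we may also assume that $p$ is isotropic. Then $Tp$ is SOS, and so is $\varepsilon p_0=\varepsilon\bar p\,|y|^{2d}$.
\end{proof}

Notice that (\ref{eq:LP}) places no condition on $\lambda_2$. This is the purpose of the normalization.

\section{Computing the multipliers}
\label{sec:mult}

Fix a unit vector $e$, and let $P_k$ be the Legendre polynomial with $P_k(1)=1$. The zonal form $Z_k(x)=|x|^{2d}P_k(e\cdot x/|x|)$ lies in $V_k$ and has $Z_k(e)=1$. Therefore $\lambda_k(\xi)=(T_\xi Z_k)(e)$. Each $Z_k$ is a linear combination of the forms
\[
F_j(x)=(e\cdot x)^{2j}\,|x|^{2d-2j},\qquad j=0,\ldots,d,
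\]
so it is enough to evaluate $(T_\xi F_j)(e)$. Let $I_m=\int_0^1(1-s^2)^m\,ds$, and recall that $I_m=\frac{2m}{2m+1}I_{m-1}$.

\begin{lemma}\label{lem:moments}
Let $d\ge2$. Put $h=d-j$, $m=d+j$, $R=a^2+b^2$ and $\Omega=a\alpha+b\beta$. Then $(T_\xi F_j)(e)=I_mN_j$, where
\begin{equation}\label{eq:N}
\begin{aligned}
N_j={}&2j(2j-1)\,a^{2j-2}R^{h}\Bigl(\alpha^2+\frac{\alpha\gamma}{m}+\frac{3\gamma^2}{4m(m-1)}\Bigr)
+8jh\,a^{2j-1}R^{h-1}\,\Omega\Bigl(\alpha+\frac{\gamma}{2m}\Bigr)\\
&+2h\,a^{2j}R^{h-1}\Bigl(\alpha^2+\beta^2+\frac{\gamma^2}{2m}\Bigr)
+4h(h-1)\,a^{2j}R^{h-2}\,\Omega^2 .
\end{aligned}
\end{equation}
Terms whose integer coefficient is zero are omitted.
\end{lemma}
\begin{proof}
Differentiating twice gives
\[
\begin{aligned}
v^T\nabla^2F_j(x)\,v={}&2j(2j-1)(e\cdot x)^{2j-2}|x|^{2h}(e\cdot v)^2
+8jh\,(e\cdot x)^{2j-1}|x|^{2h-2}(e\cdot v)(x\cdot v)\\
&+2h\,(e\cdot x)^{2j}|x|^{2h-2}|v|^2
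+4h(h-1)(e\cdot x)^{2j}|x|^{2h-4}(x\cdot v)^2 .
\end{aligned}
\]
Take $y=e$ in (\ref{eq:xv}), and write $s=u\cdot e$ and $r=1-s^2$. The vectors $e-su$, $u\times e$ and $u$ are mutually orthogonal, with squared lengths $r$, $r$ and $1$. Hence
\[
e\cdot x=ar,\quad |x|^2=Rr,\quad e\cdot v=\alpha r+\gamma s^2,\quad
x\cdot v=\Omega r,\quad |v|^2=(\alpha^2+\beta^2)r+\gamma^2s^2 .
\]
Since $2j+h=m$, the integrand is a linear combination of $r^m$, $s^2r^{m-1}$ and $s^4r^{m-2}$. Under $\sigma$, the variable $s$ is uniform on $[-1,1]$. Integration by parts shows that the means of these three functions are
\[
I_m,\qquad \frac{I_m}{2m},\qquad \frac{3I_m}{4m(m-1)} .
\]
Substituting them gives (\ref{eq:N}).
\end{proof}

Write $M_j=(I_{d+j}/I_d)\,N_j$ and $\rho_k=\lambda_k/\lambda_0$. The coefficients of the Legendre polynomials give $\lambda_0=I_dM_0$ and, for $k\le 2d$,
\begin{equation}\label{eq:rho}
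\begin{aligned}
\rho_4&=(3M_0-30M_1+35M_2)/(8M_0),\\
\rho_6&=(-5M_0+105M_1-315M_2+231M_3)/(16M_0),\\
\rho_8&=(35M_0-1260M_1+6930M_2-12012M_3+6435M_4)/(128M_0).
\end{aligned}
\end{equation}
All the parameter vectors used below have $\lambda_0>0$. To solve (\ref{eq:LP}) it then suffices to find $c_i\ge0$, not all zero, such that
\begin{equation}\label{eq:reduced}
\Lambda:=\sum_ic_i\rho_4(\xi_i)=\cdots=\sum_ic_i\rho_{2d}(\xi_i)
\qquad\mbox{and}\qquad \Lambda\ge\sum_ic_i .
\end{equation}
Indeed, we can then take $w_i=c_i/(\Lambda\lambda_0(\xi_i))$ and $\varepsilon=1-\Lambda^{-1}\sum_ic_i$.

\begin{example}\label{ex:quartic}\rm
Let $d=2$ and $\xi=(1,0;1,0,4)$. Formula (\ref{eq:N}) gives $(N_0,N_1,N_2)=(28,\frac{88}3,36)$. The ratios $I_{2+j}/I_2$ are $1,\frac67,\frac{16}{21}$, so $(M_0,M_1,M_2)=(28,\frac{176}7,\frac{192}7)$ and $\rho_4=\frac{507}{392}>1$. A single operator therefore gives a certificate for quartics, with margin $\frac{115}{507}$. In particular, the convex case of Hilbert's theorem on ternary quartics follows from the theory of binary forms.\hfill$\diamondsuit$
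\end{example}

\section{Sextics and octics}
\label{sec:main}

Two operators suffice in degree six, and three in degree eight. Tables~\ref{tab:six} and~\ref{tab:eight} list their parameters and the exact values of (\ref{eq:N}). They also give the rational numbers (\ref{eq:rho}), rounded to five decimals.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccc|cc}
$(a,b;\alpha,\beta,\gamma)$&$N_0$&$N_1$&$N_2$&$N_3$&$\rho_4$&$\rho_6$\\\hline
$(1,0;1,0,4)$&$46$&$50$&$\frac{282}5$&$62$&$1.08646$&$1.03720$\\
$(1,0;1,0,5)$&$55$&$\frac{465}8$&$\frac{265}4$&$\frac{295}4$&$1.11077$&$1.12961$\\\hline
$I_{3+j}/I_3$&$1$&$\frac89$&$\frac{80}{99}$&$\frac{320}{429}$&&
\end{tabular}
\caption{The operators for sextics ($d=3$).}
\label{tab:six}
\end{table}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccc|ccc}
$(a,b;\alpha,\beta,\gamma)$&$N_0$&$N_1$&$N_2$&$N_3$&$N_4$&$\rho_4$&$\rho_6$&$\rho_8$\\\hline
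$(4,1;1,-1,3)$&$247673$&$\frac{10657963}{40}$&$\frac{1462904}5$&$\frac{2230720}7$&$343040$&$1.04448$&$1.13845$&$1.07456$\\
$(2,5;3,-2,3)$&$3401845$&$\frac{13420359}{40}$&$\frac{1820014}5$&$\frac{961004}7$&$36720$&$0.43161$&$-1.03554$&$1.68604$\\
$(1,0;1,0,5)$&$81$&$\frac{695}8$&$\frac{571}6$&$\frac{2883}{28}$&$\frac{439}4$&$1.03208$&$1.04960$&$0.83611$\\\hline
$I_{4+j}/I_4$&$1$&$\frac{10}{11}$&$\frac{120}{143}$&$\frac{112}{143}$&$\frac{1792}{2431}$&&&
\end{tabular}
\caption{The operators for octics ($d=4$).}
\label{tab:eight}
\end{table}

\begin{theorem}\label{thm:main}
Every convex ternary form $p$ of degree $2d\le8$ is a sum of squares. Moreover, if $p$ is isotropic and $d\ge 2$, then $p-\frac1{100}\,\bar p\,|x|^{2d}$ is a sum of squares.
\end{theorem}
\begin{proof}
Quadratic forms are immediate, and quartics were treated in Example~\ref{ex:quartic}. By Theorem~\ref{thm:LP}, it remains to solve (\ref{eq:reduced}) with $\varepsilon\ge\frac1{100}$ for $d=3$ and $d=4$.

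\emph{Sextics.} In Table~\ref{tab:six}, the difference $\rho_4-\rho_6$ is positive in the first row and negative in the second. Hence there are $c_1,c_2>0$ with $c_1+c_2=1$ that satisfy the equality in (\ref{eq:reduced}). Both values of $\rho_4$ exceed $1.08$. So $\Lambda>1.08$ and $\varepsilon>0.07$.

\emph{Octics.} Let $\xi_1,\xi_2,\xi_3$ be the rows of Table~\ref{tab:eight}, and let $D_i\in\mathbb Q^2$ be the exact value of $(\rho_6-\rho_4,\ \rho_8-\rho_4)$ at $\xi_i$. With an error of at most $10^{-5}$ in each entry,
\[
D_1\approx(0.09397,\ 0.03008),\quad
D_2\approx(-1.46715,\ 1.25443),\quad
D_3\approx(0.01752,\ -0.19597).
\]
Define
\[
c_1=\det(D_2,D_3),\qquad c_2=\det(D_3,D_1),\qquad c_3=\det(D_1,D_2).
\]
The identity $c_1D_1+c_2D_2+c_3D_3=0$ holds for any three vectors in the plane. So the equalities in (\ref{eq:reduced}) hold exactly. From the values above,
\[
0.2654<c_1<0.2656,\qquad 0.0188<c_2<0.0190,\qquad 0.1619<c_3<0.1621 .
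\]
In particular the $c_i$ are positive, and their sum is less than $0.447$. Finally,
\[
\Lambda-\sum_ic_i=\sum_ic_i\bigl(\rho_4(\xi_i)-1\bigr)
>0.2654\cdot0.0444-0.0190\cdot0.5684+0.1619\cdot0.0320>0.006 .
\]
Thus (\ref{eq:reduced}) holds, with $\varepsilon>0.006/0.453>\frac1{100}$.
\end{proof}

\begin{remark}\rm
The form $|x|^{2d}$ is an interior point of the SOS cone. By the second statement of the theorem and Lemma~\ref{lem:position}, so is every positive definite convex ternary form of degree at most eight.
\end{remark}

\begin{remark}\rm
Theorem~\ref{thm:LP} holds in every degree, but we have not found a solution of (\ref{eq:LP}) for $2d\ge10$. Whether convex ternary forms of those degrees must be SOS is not decided here.
\end{remark}

\section{The algorithm}
\label{sec:alg}

The proof is constructive, and part of the work depends only on the degree. The integrand in (\ref{eq:T}) is a polynomial of degree at most $4d$ in $u$, so the integral can be replaced by a finite sum.

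\medskip\noindent{\bf Algorithm I} (Certificate)

{\bf Input:} a degree $2d\in\{4,6,8\}$.

{\bf 1.} Compute the weights $w_i$ from Example~\ref{ex:quartic} or from the proof of Theorem~\ref{thm:main}.

{\bf 2.} Choose a cubature formula on $S^2$ with positive weights that is exact in degree $4d$.

{\bf Output:} an expression of the certificate $T$ as a finite positive combination of operators $E_{A,B}$.

\medskip\noindent{\bf Algorithm II} (Decomposition)

{\bf Input:} the output of Algorithm I, and a positive definite convex form $p\in\mathcal F_{2d}$.

{\bf 1.} Bring $p$ into isotropic position as in Lemma~\ref{lem:position}.

{\bf 2.} For each pair $(A,B)$, factor the binary matrix form $\nabla^2p(Ay)$ as $G^TG$.

{\bf 3.} Substitute the factorizations into (\ref{eq:cert}), and undo the change of variables.

{\bf Output:} a sum of squares decomposition of $p$.

\section{Real Cayley--Bacharach relations}
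\label{sec:CB}

We return to the hypothesis behind the conditional result of \cite{ElKhadir}. In this section $(n,2d)$ is $(3,6)$ or $(4,4)$, and $\nu=d^{n-1}$ is $9$ or $8$, respectively. In both cases the forms of degree $d$ form a space of dimension $10$.

Blekherman \cite{BleJAMS} proved that a nonnegative form that is not SOS can be separated from the SOS cone by a functional supported on $\nu$ points. These points are the transverse intersection of $n-1$ real forms of degree $d$, and at most two of them are nonreal. He conjectured that nonreal points can be avoided. One can ask this of the SOS cone as a whole, or of each extreme ray of its dual. We show that the first statement is true, and that the second is false for ternary sextics.

We need two known results.

\begin{enumerate}
\item[(i)] \cite{BleJAMS} Let $L$ span an extreme ray of the dual of the SOS cone, and suppose that $L$ is not a multiple of a point evaluation. Then the kernel $W$ of the quadratic form $g\mapsto L(g^2)$ has dimension $n$, and the forms in $W$ have no common zero in $\C P^{n-1}$.

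\item[(ii)] (Residues and local duality; see \cite[Chapter 5]{GH}.) Let $q=(q_1,\ldots,q_n)$ be real forms of degree $d$ with no common zero in $\C P^{n-1}$. Their Jacobian determinant $J$ has degree $n(d-1)=2d$. For a regular value $\eta$ of the map $q:\C P^{n-1}\to\C P^{n-1}$ and a form $f$ of degree $2d$, the sum over the $\nu$ preimages
\begin{equation}\label{eq:res}
\Res\nolimits_q(f)=\sum_{z\in q^{-1}(\eta)}\frac{f(z)}{J(z)}
\end{equation}
does not depend on $\eta$. The functional $\Res_q$ is real and depends continuously on $q$. It spans the space of functionals that vanish on the degree $2d$ part of the ideal $(q_1,\ldots,q_n)$.
\end{enumerate}

\begin{theorem}\label{thm:real}
Let $p$ be a nonnegative ternary sextic or quaternary quartic that is not SOS. Then there are $n-1$ real forms of degree $d$ meeting transversally in $\nu$ \emph{real} points $z_i$, and real numbers $\mu_i$, such that the functional $f\mapsto\sum_i\mu_if(z_i)$ is nonnegative on squares and negative at $p$.
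\end{theorem}
\begin{proof}
Some extreme functional $L$ has $L(p)<0$, and it is not a point evaluation. Let $q$ be a basis of the space $W$ in (i). By (ii), $L=c\Res_q$ for some real $c\ne0$. The form $g\mapsto L(g^2)$ is positive definite on a complement of $W$. This property and the inequality $L(p)<0$ persist for $L=c\Res_q$ under small real perturbations of $q$. So we may take $q$ generic.

For generic $q$, the gradient of $J$ does not vanish on the projective hypersurface $J=0$. Indeed, for fixed $z\ne0$, the map from $q$ to its Jacobian matrix at $z$ is linear and onto. Hence the set of pairs $(z,q)$ with $J(z)=0$ is a smooth hypersurface away from the locus of corank at least two. That locus has codimension $4>n-1$, so a generic $q$ avoids it. The claim now follows from generic smoothness.

Let $\eta$ be a real regular value. Its fiber is the transverse intersection of $n-1$ real forms in $W$. Choose representatives $z_i$ of its points that are real or come in conjugate pairs. Consider the $\nu$-dimensional real space of tuples $(t_i)$ with the same conjugation pattern, and on it the quadratic form $\sum_i c\,t_i^2/J(z_i)$. This form has one negative square for each conjugate pair, and one for each real $z_i$ with $cJ(z_i)<0$.

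The tuples $(g(z_i))$, for real $g$ of degree $d$, form a subspace of dimension $10-(n-1)=\nu-1$. On this hyperplane the quadratic form equals $L(g^2)\ge0$. It therefore has at most one negative square. We draw two conclusions: the fiber has at least $\nu-2$ real points, and it is entirely real if it contains a real point with $cJ<0$.

Suppose that $cJ\ge0$ on $\R^n$. The gradient of $J$ would vanish at any real zero, so $J$ has no zero in $\R P^{n-1}$. Then $q:\R P^{n-1}\to\R P^{n-1}$ is a covering map. It has at most two sheets, because the fundamental group has order two. This contradicts $\nu-2\ge6$.

Hence $cJ<0$ on a nonempty open subset of $\R P^{n-1}$. Since $q$ is a finite map, this subset contains a point whose image $\eta$ is a regular value. The fiber over $\eta$ is real, and (\ref{eq:res}) proves the theorem with $\mu_i=c/J(z_i)$.
\end{proof}

The perturbation in this proof cannot be omitted, as a second symmetry reduction shows.

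\begin{example}\label{ex:ico}\rm
Let $\varphi=(1+\sqrt5)/2$. Let $a_1,\ldots,a_6$ be the vectors $(\pm1,\varphi,0)$ and their cyclic shifts, and put $\hat a_i=a_i/|a_i|$. They span the vertex axes of an icosahedron, whose rotation group $\Gamma$ consists of matrices over $\mathbb Q(\sqrt5)$. Denote Galois conjugation by a prime, and set
\[
q(x)=-\frac1{2\varphi}\sum_i(a_i\cdot x)^3a_i',\qquad
\mbox{so that}\qquad q_1=x_1\bigl(x_1^2-3\varphi\,x_2^2+3\varphi^{-1}x_3^2\bigr).
\]
The components $q_2,q_3$ are the cyclic shifts of $q_1$. We have $q(gx)=g'q(x)$ for $g\in\Gamma$. The circulant matrix with first row $(1,-3\varphi,3\varphi^{-1})$ has principal minors $1$, $10$ and $-80$. As these are nonzero, the $q_i$ have no common zero in $\C P^2$.

Under $\Gamma$, the cubics split into three inequivalent irreducible summands. These are $|x|^2$ times the linear forms, the span $W$ of the $q_i$, and a four-dimensional space $U$. Consider the invariant functional
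\[
L(f)=\int f\,d\sigma-\frac1{14}\sum_{i=1}^6f(\hat a_i).
\]
By Schur's lemma, the summands are orthogonal for $g\mapsto L(g^2)$, and on each of them this form is a multiple of the $L^2(\sigma)$ norm squared.

On the first summand the multiple is positive, since $L(|x|^6)=1-\frac6{14}>0$. On $W$ it is zero, since $\int|q|^2d\sigma=\frac{12}7$ and $|q(\hat a_i)|^2=4$. Evaluation at the six points is an equivariant map to a six-dimensional representation, and it is nonzero on both three-dimensional summands. It therefore vanishes on $U$, so the multiple on $U$ is positive. Thus $L$ is nonnegative on squares, with kernel exactly $W$.

If $L$ is a sum of two functionals that are nonnegative on squares, both have $W$ in their kernel, and by (ii) both are multiples of $\Res_q$. Hence $L$ spans an extreme ray.

The Jacobian determinant of $q$ is
\[
J(x)=-\frac{225}2\sum_{i=1}^6\bigl(|x|^2-(\hat a_i\cdot x)^2\bigr)\Bigl((\hat a_i\cdot x)^2-\tfrac15|x|^2\Bigr)^2 .
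\]
To check this, recall that the invariant sextics are spanned by $|x|^6$ and $\prod_i(a_i\cdot x)$, so they are determined by their values at $a_1$ and $(1,0,0)$. Both sides are invariant, and both take the values $0$ and $-27$ at these points. In particular $J\le0$ on $\R^3$.

Suppose that two real forms in $W$ met transversally in nine real points. Complete them to a basis of $W$ by a form $g$, which vanishes at none of these points. Then (\ref{eq:res}) gives $\Res_q(g^2)<0$, whereas $\Res_q(g^2)=0$ by (ii). So the kernel of this extreme functional contains no such pair.\hfill$\diamondsuit$
\end{example}

\begin{thebibliography}{99}
\bibitem{AhmadiParrilo} A.~A. Ahmadi and P.~A. Parrilo. A complete characterization of the gap between convexity and SOS-convexity. \emph{SIAM J. Optim.} 23 (2013), 811--833.
\bibitem{BleConvex} G.~Blekherman. Convex forms that are not sums of squares. arXiv:0910.0656, 2009.
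\bibitem{BleJAMS} G.~Blekherman. Nonnegative polynomials and sums of squares. \emph{J. Amer. Math. Soc.} 25 (2012), 617--635.
\bibitem{CLR} M.~D. Choi, T.~Y. Lam and B.~Reznick. Real zeros of positive semidefinite forms I. \emph{Math. Z.} 171 (1980), 1--26.
\bibitem{ElKhadir} B.~El Khadir. On sum of squares representation of convex forms and generalized Cauchy--Schwarz inequalities. \emph{SIAM J. Appl. Algebra Geom.} 4 (2020); arXiv:1909.07546.
\bibitem{FangFawzi} K.~Fang and H.~Fawzi. The sum-of-squares hierarchy on the sphere and applications in quantum information theory. \emph{Math. Program.} 190 (2021), 331--360.
\bibitem{GP} K.~Gatermann and P.~A. Parrilo. Symmetry groups, semidefinite programs, and sums of squares. \emph{J. Pure Appl. Algebra} 192 (2004), 95--128.
\bibitem{GM} A.~A. Giannopoulos and V.~D. Milman. Extremal problems and isotropic positions of convex bodies. \emph{Israel J. Math.} 117 (2000), 29--60.
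\bibitem{GH} P.~Griffiths and J.~Harris. \emph{Principles of Algebraic Geometry}. Wiley, 1978.
\bibitem{HeltonNie} J.~W. Helton and J.~Nie. Semidefinite representation of convex sets. \emph{Math. Program.} 122 (2010), 21--64.
\bibitem{Hilbert} D.~Hilbert. \"Uber die Darstellung definiter Formen als Summe von Formenquadraten. \emph{Math. Ann.} 32 (1888), 342--350.
\bibitem{Reznick} B.~Reznick. Uniform denominators in Hilbert's seventeenth problem. \emph{Math. Z.} 220 (1995), 75--97.
\bibitem{Saunderson} J.~Saunderson. A convex form that is not a sum of squares. \emph{Math. Oper. Res.} 48 (2023); arXiv:2105.08432.
\end{thebibliography}

\end{document}
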